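\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\pp}{\mathsf p}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{The optimal loss in Strichartz estimates for Schr\"odinger equations with variable coefficients and superquadratic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
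We determine the optimal loss of derivatives in local-in-time Strichartz estimates for Schr\"odinger operators with a nontrapping metric and electromagnetic potentials of order $m>2$. If $V\ge c\jb x^\kappa-C\jb x^2$ with $2\le\kappa\le m$, the loss is $\frac1p\min\{\frac{m-2}\kappa,2\}$ for every admissible pair. This exponent is attained if $\kappa<m$, or if the metric tends to the flat one at infinity, however slowly. In the remaining case a logarithmic correction suffices, and a counterexample shows that some correction is necessary. For confining potentials this improves a theorem of Mizutani. It also shows that his theorem requires a lower bound on $V$: without one, no finite loss suffices.
\end{abstract}

\section{Introduction}
Throughout the paper $d\ge2$ and $m>2$. We study the operator
$$
P=\frac12(D_j-A_j(x))g^{jl}(x)(D_l-A_l(x))+V(x),\qquad D_j=-i\partial_j,
$$
on $\R^d$, where repeated indices are summed. We write $k(x,\xi)=\frac12g^{jl}(x)\xi_j\xi_l$, and $H_k$ for the Hamilton vector field of $k$. The first two hypotheses are Assumptions A and C of Mizutani \cite{M2}.

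\begin{assumption}\label{A}
The coefficients are smooth and real, $g=(g^{jl})$ is symmetric and uniformly positive definite, and for all $\alpha$
$$
|\partial^\alpha g|+\jb x^{-m/2}|\partial^\alpha A|+\jb x^{-m}|\partial^\alpha V|\le C_\alpha\jb x^{-|\alpha|}.
$$
\end{assumption}

\begin{assumption}\label{B}
(1) Along every integral curve of $H_k$ with $\xi\ne0$, $|x(t)|\to\infty$ as $t\to\pm\infty$.\\
(2) There are $c,R_0>0$ and a smooth function $f(x)\ge1$, tending to $\infty$ at infinity and with bounded derivatives of every order $\ge2$, such that $H_k^2f\ge ck$ where $f\ge R_0$.
\end{assumption}

The third hypothesis measures how strongly the potential confines.

\begin{assumption}\label{C}
$V(x)\ge c\jb x^\kappa-C\jb x^2$ for some $c,C>0$ and $\kappa\in[2,m]$.
\end{assumption}

For $\kappa=2$ this is the usual condition $V\ge-C\jb x^2$ for essential self-adjointness. We call $\kappa=m$ the \emph{confining case}. A pair $(p,q)$ is \emph{admissible} if
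$$
2\le p\le\infty,\qquad 2\le q<\infty,\qquad 2/p=d(1/2-1/q).
$$
Put $L^p_TL^q=L^p([-T,T];L^q(\R^d))$ and $\norm u_{\B^s}=\norm{(1-\Delta+|x|^m)^{s/2}u}_{L^2}$. We ask for which $s\ge0$ the Strichartz estimate
\begin{equation}\label{S}
\norm{e^{-itP}u_0}_{L^p_TL^q}\le C_T\norm{u_0}_{\B^s},\qquad u_0\in C_0^\infty(\R^d),
\end{equation}
is true. To our knowledge, the best result for variable coefficients is the following. It is due to Yajima and Zhang \cite{YZ} for $-\frac12\Delta+V$, and to Mizutani in general.

\begin{theorem}[{\cite[Theorem 1.3]{M2}, confining case}]\label{thm:M}
Under Assumptions \ref{A}, \ref{B} and \ref{C} with $\kappa=m$, the estimate \eqref{S} holds for all admissible pairs and all $s>\frac1p(1-\frac2m)$.
\end{theorem}

The value $s=\frac1p(1-\frac2m)$ is reached in \cite{M2} only for the flat metric, with an extra decay condition on the derivatives of the magnetic field when $m<4$.

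To state our results, fix $C_0$ so that $V+C_0\jb x^2\ge c\jb x^\kappa+\jb x^2$, and set
$$
\Lambda=P+C_0\jb x^2,\qquad \norm u_{\HH^s}=\norm{\Lambda^{s/2}u}_{L^2},\qquad
\gamma=\frac1p\min\Big\{\frac{m-2}{\kappa},\,2\Big\}.
$$
Comparing quadratic forms and interpolating gives $\norm u_{\HH^s}\lesssim\norm u_{\B^s}$ for $0\le s\le1$. Note that $\gamma\le1$, and that $\gamma=\frac1p(1-\frac2m)$ when $\kappa=m$.

\begin{theorem}\label{thm:1}
Suppose Assumptions \ref{A}, \ref{B} and \ref{C}. Let $T>0$ and let $(p,q)$ be admissible.\\
\emph{(1)} If $\kappa<m$, or if $g^{jl}(x)\to\delta_{jl}$ as $|x|\to\infty$, then
$$
\norm{e^{-itP}u_0}_{L^p_TL^q}\le C_T\norm{u_0}_{\HH^\gamma}.
$$
In particular \eqref{S} holds with $s=\gamma$. If $\kappa\le m-2$, Assumption \ref{B} is not needed.\\
\emph{(2)} If $\kappa=m$, then with no further condition on $g$,
$$
\norm{e^{-itP}u_0}_{L^p_TL^q}\le C_T\norm{\Lambda^{\gamma/2}\log^{1/p}(1+\Lambda)u_0}_{L^2}.
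$$
\end{theorem}

The next two theorems show that $\gamma$ cannot be lowered, and that the exceptional case (2) really occurs. In both, the failure of \eqref{S} is asserted for every $T>0$ and every admissible pair with $p<\infty$.

\begin{theorem}\label{thm:2}
Let $g^{jl}=\delta_{jl}$.\\
\emph{(1)} For every $\kappa\in[2,m]$ there are $A,V$ satisfying Assumption \ref{A} and $V\ge c\jb x^\kappa$ for which \eqref{S} fails whenever $s<\gamma$. There is also such an example with $A=0$ for which it fails whenever $s<\frac{d-1}d\gamma$.\\
\emph{(2)} There is $V\ge-C\jb x^2\log^4(2+|x|)$ satisfying Assumption \ref{A} such that $-\frac12\Delta+V$ is essentially self-adjoint on $C_0^\infty$ and \eqref{S} fails for every $s$.
\end{theorem}

\begin{theorem}\label{thm:3}
There is an operator satisfying Assumptions \ref{A} and \ref{B}, with $A=0$ and $V\approx\jb x^m$, for which \eqref{S} fails at $s=\frac1p(1-\frac2m)$. The quantity $\sup(|g-I|+\jb x|\nabla g|)$ can be taken arbitrarily small.
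\end{theorem}

Thus, for $p<\infty$, the estimate \eqref{S} holds for all operators satisfying Assumptions \ref{A}--\ref{C} \emph{if and only if} $s\ge\gamma$ when $\kappa<m$, and \emph{if and only if} $s>\gamma$ when $\kappa=m$.

\begin{remark}
In the arXiv text of \cite{M2}, to which all our references point, Theorems 1.3 and 1.4 are stated with the exponent $\frac1p(1-\frac2m)$ and without any lower bound on $V$. By Theorem \ref{thm:2} they are false in that generality. For $m>2d/(d-1)$ they fail even with $g=I$, $A=0$ and $V\ge c\jb x^2$. The difficulty lies in the energy estimate of \cite[Section 2.2]{M2}, which asserts that $e^{-itP}$ preserves $\B^s$. This is true in the confining case, but for $m>2$ and $s>0$ it already fails for the free equation. We do not use any result of \cite{M2}.
\end{remark}

\begin{remark}
Optimality refers to the class of operators; an individual operator may obey better estimates. We do not determine the smallest correction that could replace the logarithm in Theorem \ref{thm:1} (2), nor the best exponent in the subclass $A=0$ when $\kappa<m$.
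\end{remark}

We briefly recall related work. The method of combining short-time estimates with local smoothing goes back to Staffilani and Tataru \cite{ST}. Burq, G\'erard and Tzvetkov \cite{BGT} obtained the loss $1/p$ on compact manifolds. Lossless estimates for asymptotically flat metrics with a rate of decay are proved in \cite{BT,Ta} and, with subquadratic potentials, in \cite{M1}. The arbitrarily small extra loss in Theorem \ref{thm:M} comes from the smoothing estimate of Robbiano and Zuily \cite{RZ}. Waves guided along a ray by a potential were used in \cite{GVV,FG} to disprove global-in-time estimates for decaying potentials, and the proof of Theorem \ref{thm:2} starts from the same idea.

\subsection{Notations}
We write $\norm\cdot$ for the $L^2$ norm and $\jb x=(1+|x|^2)^{1/2}$. In any dimension, $\chi$ is a smooth, radial, radially nonincreasing function, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. We put $\psi=\chi-\chi(2\,\cdot)$. The class of symbols with all derivatives bounded is $S(1)$, and $a^w$ is the Weyl quantization. We use the standard semiclassical calculus, including the functional calculus and the sharp G\aa rding inequality; see \cite{Z}. Auxiliary letters are local to each section.

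\subsection{Strategy of the proof}
As in \cite{M2}, we split phase space along $|\xi|\approx\jb x^{m/2}$. Where $|x|\approx R$ and $|\xi|\lesssim R^{m/2}$, lossless estimates hold for times $R^{1-m/2}$. A solution of energy $\lambda^2$ can reach $R\approx\lambda^{2/\kappa}$, and this accounts for $\gamma$. In the other region, a scale-invariant smoothing estimate controls each dyadic annulus with no extra loss, and there are logarithmically many annuli. If $g\to I$, an outgoing parametrix shows that their contributions are almost orthogonal.

For Theorem \ref{thm:2}, a wave packet is carried along a narrowing valley of $V$ and is then compressed, in a strong magnetic field, to nearly the magnetic length. For Theorem \ref{thm:3}, we build a periodic orbit along which a Gaussian packet refocuses many times in each period.

Sections 2 and 3 contain the tools for Theorem \ref{thm:1}, which is proved in Section 4. Sections 5 and 6 prove Theorems \ref{thm:2} and \ref{thm:3}.

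\section{Preliminaries}
Assumptions \ref{A} and \ref{C} are in force in Sections 2--4, and $(p,q)$ is admissible with $p<\infty$.

\subsection{Energy estimates}
By the choice of $C_0$,
\begin{equation}\label{H1}
\norm u_{\HH^1}\approx\norm{(D-A)u}+\norm{|V|^{1/2}u}+\norm{\jb x^{\kappa/2}u}.
\end{equation}

\begin{lemma}\label{lem:energy}
$P$ and $\Lambda$ are essentially self-adjoint on $C_0^\infty$, and $\norm{e^{-itP}u}_{\HH^1}\le e^{C|t|}\norm u_{\HH^1}$. Moreover $\HH^{2/p}\subset L^q$.
\end{lemma}

\begin{proof}
For real $\zeta$ we have
$$
\operatorname{Re}\jb{\Lambda u,\zeta^2u}=\jb{\Lambda\zeta u,\zeta u}-\int k(x,\nabla\zeta)|u|^2dx.
$$
Taking $\zeta=\chi(x/R)$ and $R\to\infty$ shows that $\ker\Lambda^*=0$. Since $\Lambda\ge1$, it is essentially self-adjoint. Taking $\zeta=\jb x$ and $u\in C_0^\infty$ gives $\norm{\jb x^2u}\lesssim\norm{\Lambda u}$. Hence, on $C_0^\infty$,
$$
\norm{Pu}\lesssim\norm{\Lambda u},\qquad|\jb{[P,\Lambda]u,u}|\lesssim\norm{\jb xu}\norm{(D-A)u}\lesssim\jb{\Lambda u,u}.
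$$
By the commutator theorem of Faris and Lavine \cite{FL}, these two bounds imply that $P$ is essentially self-adjoint and that $e^{-itP}$ preserves the form domain of $\Lambda$ with an exponential bound.

Since $|\nabla|u||\le|(D-A)u|$, the Gagliardo--Nirenberg inequality gives $\norm u_{L^q}\lesssim\norm u^{1-2/p}\norm u_{\HH^1}^{2/p}$. This is the embedding when $p=2$. For $p>2$ it says that $(L^2,\HH^1)_{2/p,1}\subset L^q$. Reiteration between two neighbouring pairs gives $\HH^{2/p}\subset L^{q,2}\subset L^q$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $w(\nu)=\nu^\sigma\log^a(1+\nu)$ with $0<\sigma<1$ and $a\ge0$. Let $\nu_j\ge1$ be an increasing geometric sequence. If linear maps $T_j$ into a Banach space $Y$ satisfy
$$
\norm{T_ju}_Y\lesssim w(\nu_j)\min\{\norm u,\nu_j^{-1}\norm u_{\HH^1}\},
$$
then $\sum_j\norm{T_ju}_Y^2\lesssim\norm{w(\Lambda^{1/2})u}^2$.
\end{lemma}

\begin{proof}
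Write $u=\sum u_\mu$ over dyadic $\mu\ge1$, with $u_\mu$ spectrally supported in $\mu\le\Lambda^{1/2}<2\mu$. Then $\norm{T_ju_\mu}_Y\lesssim\min\{\nu_j/\mu,\mu/\nu_j\}^\theta w(\mu)\norm{u_\mu}$ for some $\theta>0$, and Schur's test applies.
\end{proof}

\subsection{Short-time Strichartz estimates}
Let $L$ be self-adjoint, and suppose that $\norm{Be^{-itL/h}u}_{L^p([-\tau,\tau];L^q)}\le M\norm u$. If $(ih\partial_t-L)w=hF$ on an interval $I$ with $|I|\gtrsim\tau$, then
\begin{equation}\label{split}
\norm{Bw}_{L^p(I;L^q)}\lesssim M\tau^{-1/p}\big(\norm w_{L^p(I;L^2)}+\tau\norm F_{L^p(I;L^2)}\big).
\end{equation}
To see this, cut $I$ into intervals of length comparable to, and at most, $\tau$. On each of them apply Duhamel's formula from a time at which $\norm{w(t)}$ is smallest, and sum the $p$-th powers.

\begin{lemma}\label{lem:short}
Let $0<h\le1\le R$, $\phi\in C_0^\infty$, and $L=\frac12(hD-a)\cdot G(hD-a)+W$ with real coefficients and $G$ symmetric. Suppose that, on the $cR$-neighbourhood $\Omega$ of $\supp\zeta$, we have $G\ge c$ and $\partial^\alpha(G,a,W,\zeta)=O(R^{-|\alpha|})$ for all $\alpha$. If $|I|\ge cR$ and $v\in C(I;L^2)$ solves $ih\partial_tv=Lv$ in $I\times\Omega$, then
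$$
\norm{\phi(hD)\zeta v}_{L^p(I;L^q)}\lesssim(hR)^{-1/p}\norm v_{L^p(I;L^2(\supp\zeta))}.
$$
\end{lemma}

\begin{proof}
Dividing $x$, $t$ and $h$ by $R$ reduces matters to $R=1$. We modify the coefficients away from $\supp\zeta$ so that the bounds hold on $\R^d$. For such operators one has the standard semiclassical estimate
$$
\norm{\phi(hD)e^{-itL/h}u}_{L^p([-1,1];L^q)}\lesssim h^{-1/p}\norm u.
$$
It follows from the short-time WKB parametrix, which is uniform in $x$, and the Keel--Tao theorem \cite{KT}; see \cite[Section 2]{BGT} and \cite[Section 4]{KTZ}. The same estimate holds with $B=\phi(hD)(L+i)$ in place of $\phi(hD)$. Indeed $B$ is uniformly bounded on $L^q$, and $B=B\tilde\phi(hD)+O_{L^2\to L^q}(h^\infty)$ if $\tilde\phi=1$ near $\supp\phi$. Now apply \eqref{split} to $w=(L+i)^{-1}\zeta v$, using
$\norm{(L+i)^{-1}[\zeta,L]v}\lesssim h\norm v_{L^2(\supp\zeta)}$.
\end{proof}

\subsection{Local smoothing effects}
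Put $R_h=h^{-2/m}$. Let $\delta>0$ be a small constant and let $h\le h_0$, where $\delta R_{h_0}\ge1$. Denote by $P^h$ the operator $h^2P$ with $A$ and $V$ multiplied by $\chi(x/(4\delta R_h))$, and set $U_h(t)=e^{-itP^h/h}$. The full semiclassical Weyl symbol $p^h$ of $P^h$ is real and satisfies
\begin{equation}\label{ph}
|\partial_x^\alpha\partial_\xi^\beta(p^h-k)|\le C_{\alpha\beta}\,\delta\jb x^{-|\alpha|}\jb\xi,
\end{equation}
with $C_{\alpha\beta}$ independent of $\delta$ and $h$.

Fix $\Phi,\tilde\Phi\in C_0^\infty((0,\infty))$ with $\tilde\Phi\Phi=\Phi$, such that $\Phi(p^h)=1$ for $\frac14\le|\xi|\le4$ and all small $\delta$. For small $\delta$, $\tilde\Phi(p^h)$ is supported in a fixed set $\Sigma=\{C^{-1}\le k\le C\}$. If $c\in S(1)$ is supported in $\frac12\le|\xi|\le2$, the functional calculus gives
\begin{equation}\label{fc}
c(x,hD)(1-\Phi(P^h))=O_{L^2\to L^2\cap L^\infty}(h^\infty).
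\end{equation}

The proof of the next estimate uses the escape functions of G\'erard--Martinez \cite{GM} and Doi \cite{Doi}, adapted to the scale $R$.

\begin{proposition}\label{prop:LS}
Under Assumption \ref{B}, if $\delta$ is small, then uniformly in $R\ge1$ and $h\le h_0$,
$$
\int_{-R_h}^{R_h}\norm{U_h(t)\Phi(P^h)u}_{L^2(|x|\le R)}^2\,dt\lesssim R\norm u^2.
$$
\end{proposition}

\begin{proof}
Take $0\le\vartheta\in C_0^\infty$ equal to $1$ on $\{f\le R_0\}$, and put $\tau(x,\xi)=\int_0^\infty\vartheta(x(t))dt$ along the flow of $H_k$. Every trajectory in $\Sigma$ reaches a point where $H_kf>0$ and $f$ exceeds both $R_0$ and $\max_{\supp\vartheta}f$. By convexity it never meets $\supp\vartheta$ afterwards. This is an open condition on the initial point, so $\tau$ is smooth. By compactness of $\Sigma\cap\{x\in\supp\vartheta\}$, it is bounded on $\Sigma$.

Set $b=H_kf-M\chi(x/L)\tau$, with first $M$ and then $L$ large. Since $H_k\tau=-\vartheta$, we have $H_kb\ge2c>0$ on $\Sigma$. Also $\partial_\xi^\beta b=O(\jb x)$ there, and $\partial_x^\alpha\partial_\xi^\beta b=O(1)$ for $\alpha\ne0$. By \eqref{ph}, $H_{p^h}b\ge c$ on $\Sigma$ for small $\delta$.

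Let $w=(R^2+|x|^2)^{1/2}$ and $\sigma=b/w$. For a small fixed $\eta$ we have $H_{p^h}\sigma\ge c/(2w)$ where $|\sigma|\le2\eta$. Choose $\theta_1$ with $\theta_1'(\sigma)=\chi(\sigma/\eta)$, let $\theta_2(\sigma)=1-\chi(2\sigma/\eta)$, and put
$$
a=\theta_1(\sigma)+\theta_2(\sigma)\arctan(b/R).
$$
On the support of $\theta_2(\sigma)$ we have $|b|\approx w$. Hence all derivatives of $a$ are bounded on $\Sigma$, uniformly in $R$. The term of $H_{p^h}a$ containing $\theta_2'$ is nonnegative, so
$$
H_{p^h}a\ge\frac{c\,\theta_1'(\sigma)}{2w}+\frac{cR\,\theta_2(\sigma)}{R^2+b^2}\gtrsim\frac R{w^2}\quad\text{on }\Sigma.
$$
The operator $F=(\tilde\Phi(p^h)^2a)^w(x,hD)$ is uniformly bounded, and the sharp G\aa rding inequality gives
$$
\tfrac ih[P^h,F]\ge c'\,\tilde\Phi(P^h)Rw^{-2}\tilde\Phi(P^h)-Ch.
$$
Take the expectation in $U_h(t)\Phi(P^h)u$ and integrate. The error is acceptable because $hR_h\le1$.
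\end{proof}

\section{Parametrix construction}
In this section $g\to I$ at infinity. Interpolating with Assumption \ref{A}, we get $\jb x^{|\alpha|}\partial^\alpha(g-I)\to0$ for all $\alpha$. Outgoing parametrices are a familiar tool here, see \cite{BT,Ta}. Since we assume no rate of decay, we allow a small power loss in the dispersive bound.

\begin{proposition}\label{prop:par}
Given $\ep>0$, the following holds for small $\delta$ and large $R_1$. Let $R_1\le R=|y|\le R_h$, $0\le t\le2R_h$ and $\rho=R+t$. Let $c$ range over a bounded subset of $C_0^\infty$, with support in
$\{\frac12\le|\xi|\le2,\ y\cdot\xi\ge-\frac12|y||\xi|\}$, and put
$$
e_y(x)=(2\pi h)^{-d}\int e^{i(x-y)\cdot\xi/h}c(\xi)d\xi.
$$
Then $U_h(t)e_y=z(t)+O_{L^2}(h^d)$, where $z(t)$ is supported in $\rho/10\le|x|\le10\rho$, and
$$
\norm{z(t)}_{L^\infty}\lesssim(\rho/R)^\ep(h\rho)^{-d/2}\qquad\text{if }t\ge R.
$$
\end{proposition}

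\subsection{Classical mechanics}
Let $\vartheta=1$ for $\frac1{10}\le|x|\le10$, with support in $\frac1{20}\le|x|\le20$. Put
$$
\tilde p=\tfrac12|\xi|^2+r,\qquad r(t,x,\xi)=\vartheta(x/\rho)\chi(\xi/4)\big(p^h-\tfrac12|\xi|^2\big).
$$
Then $|\partial_x^\alpha\partial_\xi^\beta r|\le C_{\alpha\beta}\rho^{-|\alpha|}$. Given $\eta>0$, we choose $\delta$ and $R_1$ so that $C_{\alpha\beta}\le\eta$ for $|\alpha+\beta|\le2$.

Consider a trajectory of $\tilde p$ starting at $(y,\xi_0)$ with $\xi_0\in\supp c$. As long as both cut-offs equal $1$ along it, $p^h$ is conserved, so $|\xi|^2=|\xi_0|^2+O(\eta)$. Also $\frac d{dt}(x\cdot\xi)=|\xi_0|^2+O(\eta)$ and $\frac d{dt}|x|^2=2x\cdot\xi+O(\eta\rho)$. Hence $|x|^2=|y+t\xi_0|^2+O(\eta\rho^2)$. Since $\rho/4\le|y+t\xi_0|\le2\rho$, a continuity argument gives
\begin{equation}\label{traj}
\rho/5\le|x(t)|\le3\rho,\qquad|\xi(t)|\le3\qquad(t\ge0).
\end{equation}

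We solve the Hamilton--Jacobi equation in the momentum variable,
$$
\partial_tS=\tilde p(t,\partial_\xi S,\xi),\qquad S(0,\xi)=y\cdot\xi.
$$
Put $Z=(\partial_xr)(t,\partial_\xi S,\xi)$. Along the characteristics $\dot\xi=-Z$, the matrix $M=\partial_\xi^2S$ satisfies
$$
\dot M=I+r_{\xi\xi}+r_{\xi x}M+Mr_{x\xi}+Mr_{xx}M,\qquad M(0)=0.
$$
The right side is $I+O(\eta)$ as long as $|M|\le2t$. Therefore $S$ exists and is smooth for all $t\ge0$, with
\begin{equation}\label{hess}
\partial_\xi^2S=t(I+O(\eta)),\qquad\partial_\xi Z=O(\eta/\rho).
\end{equation}

Write $X\preceq Y$ if $X\le C_\eta(\rho/R)^{C\eta}Y$, where $C$ depends only on $d$ and on the number of derivatives involved. Differentiate the equation $n\ge3$ times. Then $(\partial_t-Z\cdot\partial_\xi)\partial_\xi^nS$ is the sum of a term linear in $\partial_\xi^nS$, with coefficient $O(\eta/\rho)$, and of products
$$
(\partial_x^j\partial_\xi^\beta r)\,\partial_\xi^{n_1}S\cdots\partial_\xi^{n_j}S,\qquad j\ge0,\quad2\le n_i<n.
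$$
Induction and Gronwall's inequality yield
\begin{equation}\label{higher}
|\partial_\xi^\alpha S|\preceq\rho\quad(|\alpha|\ge2),\qquad|\partial_\xi^\alpha Z|\preceq\rho^{-1}.
\end{equation}

\subsection{Semiclassical parametrix}
\begin{proof}[Proof of Proposition \ref{prop:par}]
Let $N=2d+4$. We look for
$$
z=(2\pi h)^{-d}\int e^{i(x\cdot\xi-S(t,\xi))/h}a(t,\xi)d\xi,\qquad a=\sum_{n<N}h^na_n.
$$
On the Fourier side, $r^w$ is a pseudodifferential operator with parameter $h/\rho$, whose symbol $r(t,\rho\,\cdot,\cdot)$ is bounded in $C_0^\infty$. The usual expansion of its action on a WKB function with phase $-S/\rho$ reads
$$
e^{iS/h}r^w(e^{-iS/h}a)=r(t,\partial_\xi S,\xi)a+ih\big(Z\cdot\partial_\xi+\tfrac12\operatorname{div}Z\big)a+\sum_{2\le j<N}(h/\rho)^jQ_ja+(h/\rho)^NE.
$$
The $Q_j$ are differential operators. Their coefficients, and $\norm E$, are bounded polynomially in terms of finitely many derivatives of $\partial_\xi^2S/\rho$ and of $a$.

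With $\mathcal T=\partial_t-Z\cdot\partial_\xi-\frac12\operatorname{div}Z$, we solve
$$
\mathcal Ta_0=0,\quad a_0(0)=c;\qquad\mathcal Ta_n=-i\sum_{2\le j\le n+1,\ j<N}\rho^{-j}Q_ja_{n+1-j},\quad a_n(0)=0.
$$
By \eqref{hess}, \eqref{higher} and Gronwall's inequality, $|\partial_\xi^\alpha a_n|\preceq1$. On $\supp a$, the point $(\partial_\xi S,\xi)$ satisfies \eqref{traj}.

The number of derivatives used in this proof depends only on $d$. We may therefore fix $\eta$ so that every factor $(\rho/R)^{C\eta}$ below is at most $(\rho/R)^{\min(\ep,1)}\lesssim h^{-1}$. Then $(ih\partial_t-\tilde p^w)z=O_{L^2}(h^{N-1-d/2})$.

The semiclassical frequencies of $z$ lie in $|\xi|\le3$. Integration by parts in $\xi$ shows that $z$ is $O(h^N)$ in $H^2$ outside $\rho/6\le|x|\le4\rho$. So we may cut $z$ off to $\rho/10\le|x|\le10\rho$ and replace $\tilde p^w$ by $P^h$, with errors of the same order as before. Duhamel's formula costs a factor $t/h\le2h^{-2}$, which gives the stated remainder.

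Finally let $t\ge R$. By \eqref{hess}, $\partial_\xi^2(S/\rho)\ge\frac14$ everywhere. Stationary phase with the large parameter $\rho/h$ gives $|z|\preceq h^{-d}(h/\rho)^{d/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}
We first treat the truncated operator on the interval $I_h=[-R_h,R_h]$.

\begin{proposition}\label{prop:semi}
For small $\delta$ and $h_0$,
$$
\norm{\psi(hD)U_h(t)u}_{L^p(I_h;L^q)}\lesssim M(h)h^{-1/p}\norm u,\qquad h\le h_0.
$$
Here $M(h)=R_h^{1/p}$ in general, $M(h)=\log^{1/p}(1/h)$ under Assumption \ref{B}, and $M(h)=1$ if in addition $g\to I$.
\end{proposition}

\begin{proof}
The first case is Lemma \ref{lem:short} with $R=1$ and $\zeta=1$.

Suppose Assumption \ref{B}. Let $2^N\le R_h<2^{N+1}$. Put $\zeta_0=\chi$, $\zeta_j=\psi(2^{-j}x)$ for $0<j<N$, and $\zeta_N=1-\sum_{j<N}\zeta_j$. For $c_j$ bounded in $S(1)$ and supported in $\supp\zeta_j\times\supp\psi$, set $C_j=c_j(x,hD)$ and $T_ju=C_jU_h(t)u$. We claim that
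\begin{equation}\label{shell}
\norm{T_ju}_{L^p(I_h;L^2)}\lesssim2^{j/p}\norm u,\qquad\norm{T_ju}_{L^p(I_h;L^q)}\lesssim h^{-1/p}\norm u.
\end{equation}
By \eqref{fc} we may replace $U_h(t)u$ by $v=U_h(t)\Phi(P^h)u$. Up to $O(h^\infty)$ we have $C_j=C_j\chi(hD/4)\tilde\zeta_j$, with a slightly wider cut-off $\tilde\zeta_j$, and $C_j$ is uniformly bounded on every Lebesgue space. Proposition \ref{prop:LS} and unitarity give
$$
\norm v_{L^p(I_h;L^2(\supp\tilde\zeta_j))}\lesssim2^{j/p}\norm u.
$$
For $j=N$, unitarity alone gives this. Lemma \ref{lem:short} with $R=2^j$ now proves \eqref{shell}.

Take $c_j=\zeta_j(x)\psi(\xi)$. The supports of the $\zeta_j$ have bounded overlap. For $p\le q$, summing $p$-th powers therefore gives the bound $N^{1/p}h^{-1/p}$. The pairs with $p>q$ follow by interpolation with $(\infty,2)$. This is the second case.

Suppose finally that $g\to I$, and apply Proposition \ref{prop:par} with $\ep=1/(pq)$. By \eqref{shell} we may discard $j=N$ and those $j$ with $2^{j-1}<R_1$. For the others, write $\zeta_j\psi=c_j^++c_j^-$, with real $c_j^\pm$ supported in $\pm x\cdot\xi\ge-\frac12|x||\xi|$. Time reversal, which replaces $A$ by $-A$, exchanges the two signs. So we take $c_j=c_j^+$.

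Let $l\ge j+K$ with $K$ a large constant. For $|t|\le2R_h$ we claim that
\begin{equation}\label{off}
\norm{C_lU_h(t)C_j^*}_{L^1\to L^\infty}\lesssim2^{\ep(l-j)}(h2^l)^{-d/2}\,\mathbf 1_{|t|\le C2^l}+h.
\end{equation}
Indeed, $C_j^*\delta_y$ is a function $e_y$ with $|y|\approx2^j$. For $t\ge0$, $C_lz(t)$ is negligible unless $\rho\approx2^l$, and in that case $t\ge|y|$. The remainder contributes $O(h^{d/2})$, because $\norm{C_l}_{L^2\to L^\infty}\lesssim h^{-d/2}$. For $t<0$ we consider the adjoint $C_jU_h(-t)C_l^*$. There $z$ is supported in $|x|\gtrsim2^l$, far from $\supp\zeta_j$, and only the remainder is left. This proves \eqref{off}.

Young's inequality in time and \eqref{shell} now give
\begin{align*}
\norm{T_lT_j^*}_{L^{p'}L^1\to L^pL^\infty}&\lesssim2^{\ep(l-j)}(h2^l)^{-d/2}2^{2l/p},\\
\norm{T_lT_j^*}_{L^{p'}L^2\to L^pL^2}&\lesssim2^{-(l-j)/p}2^{2l/p}.
\end{align*}
The term $h$ in \eqref{off} was absorbed using $h2^l\le hR_h\le1$. We interpolate with weights $1-2/q$ and $2/q$. Since $\frac d2(1-\frac2q)=\frac2p$, we obtain
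$$
\norm{T_lT_j^*}_{L^{p'}L^{q'}\to L^pL^q}\lesssim h^{-2/p}2^{-|l-j|/(pq)}.
$$
By symmetry and \eqref{shell}, this holds for all $j,l$. Hence $\norm{\sum T_j^*F_j}^2\lesssim h^{-2/p}\sum\norm{F_j}_{L^{p'}L^{q'}}^2$, and by duality $\sum\norm{T_ju}_{L^pL^q}^2\lesssim h^{-2/p}\norm u^2$. Bounded overlap and $p,q\ge2$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The case $p=\infty$ is trivial. If $\gamma=2/p$, the result follows from Lemma \ref{lem:energy}, since $e^{-itP}$ preserves $\HH^{2/p}$ by interpolation. So let $0<\gamma=\frac{m-2}{\kappa p}<\frac2p$. We may assume $T\ge1$.

Put $u=e^{-itP}u_0$, $v(t)=u(ht)$ and $\chi_h=\chi(x/(\delta R_h))$. Summing over $h=2^{-n}h_0$, $n\ge1$, we have the telescoping identity
$$
u=\chi(h_0D)\chi_{h_0}u+\sum_h\chi(2hD)(\chi_h-\chi_{2h})u+\sum_h\psi(hD)\chi_hu.
$$
The first term is controlled by Bernstein's inequality. Up to $O_{L^q}(h^\infty\norm{u_0})$, the terms of the first sum are supported in annuli $|x|\approx R_h$ of bounded overlap. The Littlewood--Paley inequality applies to the second sum. In both cases it suffices to bound the $\ell^2$ sum of the $L^p_TL^q$ norms of the terms.

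\emph{The first sum.} Let $\nu_h=R_h^{\kappa/2}$, so that $(hR_h)^{-1/p}=\nu_h^\gamma$. Apply Lemma \ref{lem:short} to $v$ with $L=h^2P$ and $R=R_h$. Together with \eqref{H1} and Lemma \ref{lem:energy}, it gives
$$
\norm{\chi(2hD)(\chi_h-\chi_{2h})u}_{L^p_TL^q}\lesssim\nu_h^\gamma\min\{\norm{u_0},\nu_h^{-1}\norm{u_0}_{\HH^1}\}.
$$
By Lemma \ref{lem:sum}, this sum is $O(\norm{u_0}_{\HH^\gamma})$.

\emph{The second sum.} Near $\supp\chi_h$ we have $P^h=h^2P$. So $w=\Phi(P^h)\chi_hv$ solves
$$
(ih\partial_t-P^h)w=hF,\qquad F=h^{-1}\Phi(P^h)[\chi_h,P^h]v.
$$
We claim that
\begin{equation}\label{wF}
\norm w+R_h\norm F\lesssim\min\{\norm v,h\norm v_{\HH^1}\}.
\end{equation}
The first bound holds because $\Phi(P^h)\jb{hD}$ is bounded. For the second, $\norm{[\chi_h,P^h]v}\lesssim h^2R_h^{-1}\norm v_{\HH^1}$. Moreover $0\notin\supp\Phi$, and $h^2|V|+h|A|\lesssim1$ on $\supp\chi_h$. Therefore
$$
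\norm w\lesssim\norm{\jb{hD}^{-1}P^h\chi_hv}\lesssim h\norm{(D-A)\chi_hv}+h\norm{|V|^{1/2}v},
$$
and \eqref{wF} follows from \eqref{H1}.

Now use \eqref{split} with $\tau=R_h$, Proposition \ref{prop:semi}, \eqref{fc} and Lemma \ref{lem:energy}. We get
$$
\norm{\psi(hD)\chi_hu}_{L^p_TL^q}\lesssim M(h)h^{-\gamma_0}\min\{\norm{u_0},h\norm{u_0}_{\HH^1}\},\qquad\gamma_0=\tfrac1p(1-\tfrac2m).
$$
Apply Lemma \ref{lem:sum} with $\nu=1/h$. This proves (2), and (1) when $g\to I$. If $\kappa<m$, then $\gamma>\gamma_0$ and the logarithm is absorbed. Without Assumption \ref{B} we have $M(h)h^{-\gamma_0}=h^{-1/p}$, and $1/p\le\gamma$ when $\kappa\le m-2$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}
\subsection{A model operator}
Write $x=(r,x')$ with $r=x_1$ and $x'=(x_2,\dots,x_d)$. Fix $0<a\le m/2-1$. Let $R$ be large and $\log^2R\le r_0\le R/10$. All constants are independent of $R$ and $r_0$.

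Choose a smooth nondecreasing function $\rho_1(t)\le t$, equal to $t$ for $t\le\frac12$ and to $1$ for $t\ge2$. Choose a smooth nonincreasing $\theta_1$, equal to $\frac\pi2$ for $t\le2$ and to $-\frac\pi2$ for $t\ge4$, with $\sin\theta_1(t)=3-t$ near $t=3$. For $r\ge r_0/2$ define
\begin{gather*}
\rho=R\rho_1(r/R),\qquad\theta=\theta_1(r/R),\qquad\omega=\rho^a,\qquad\beta=\rho\log^2\rho,\\
v=\beta\sin\theta,\qquad\alpha=\frac{v\omega'}{2\omega},\qquad\Omega^2=\omega^2+v\alpha'-\alpha^2.
\end{gather*}
Here $\Omega^2>0$, since $v\alpha'-\alpha^2=O(\log^4\rho)$. We treat two cases together. In the \emph{magnetic case} $(\mathsf s,\mathsf c)=(\sin\theta,\cos\theta)$. In the \emph{electric case} $(\mathsf s,\mathsf c)=(1,0)$. Let $H_*=\frac12(D-A_*)^2+V_*$, where
$$
A_*=(-\omega\mathsf cx_2,0,\dots,0),\qquad V_*=\tfrac12\Omega^2|x'|^2-\tfrac12(v+\omega\mathsf cx_2)^2-\tfrac{d-1}2\omega.
$$
These potentials satisfy the bounds of Assumption \ref{A} on $\Gamma=\{r_0/2\le r\le5R,\ |x'|\le r\}$.

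The function $\mathsf c$ is supported in $[2R,4R]$, where $\Omega=\omega=\omega_R:=R^a$. Where $\mathsf c\ne0$ we have $\omega^2x_2^2-(v+\omega\mathsf cx_2)^2=(\omega\mathsf sx_2-\beta\mathsf c)^2-\beta^2$. So in both cases
\begin{equation}\label{Vlow}
V_*\ge-\tfrac12\beta^2-\tfrac{d-1}2\omega.
\end{equation}

\begin{proposition}\label{prop:packet}
Let $H$ be a self-adjoint Schr\"odinger operator which equals $H_*$ plus a constant near $\{r_0\le r\le4R,\ |x'|\le r_0/2\}$. Given $T>0$, for large $R$ there is $u_0\in C_0^\infty$ with $\norm{u_0}_{\B^s}\le C_sr_0^{ms/2}$ for all $s\ge0$, and
$$
\norm{e^{-itH}u_0}_{L^p_TL^q}\gtrsim(\log R)^{-3/p}\times
\begin{cases}R^{a/p}&\text{in the magnetic case,}\\R^{(d-1)a/(dp)}&\text{in the electric case.}\end{cases}
$$
\end{proposition}

\begin{proof}
\textbf{Reduction of the operator.} For a real function $\phi(r)$ put $D_\phi=\frac12(\phi D_1+D_1\phi)$. Let $\Theta'=v$ and $\mathcal N=\frac12|D'|^2+\frac12\Omega^2|x'|^2-\frac{d-1}2\omega$. Direct computation gives
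$$
e^{-i\Theta}H_*e^{i\Theta}=\tfrac12D_1^2+D_v+\omega_Rx_2D_{\mathsf c}+\mathcal N,\qquad
D_1^2=D_{\mathsf c}^2+D_{\mathsf s}^2-\tfrac14(\mathsf c'^2+\mathsf s'^2).
$$
The unitary operator $\U=\exp(iD_{\mathsf c}D_2/\omega_R)$ preserves the slab $2R<r<4R$ and is the identity outside it. It commutes with $D'$ and $D_{\mathsf c}$, and
\begin{equation}\label{Ux}
\U^*x_2\,\U=x_2-D_{\mathsf c}/\omega_R.
\end{equation}
Thus $\U\mathcal N\U^*=\mathcal N+\omega_Rx_2D_{\mathsf c}+\frac12D_{\mathsf c}^2$, and
\begin{equation}\label{conj}
\U^*e^{-i\Theta}H_*e^{i\Theta}\U=\mathcal N+\U^*(D_v+\tfrac12D_{\mathsf s}^2)\U+O_{L^2\to L^2}(R^{-2}).
\end{equation}

\textbf{The packet.} Put $\tau_0=\log^{-2}R$ and $\ell=\tau_0v$. On $[r_0,3R)$ we have
$$
\sin\theta\le\ell\le r,\qquad|\ell'|\lesssim1,\qquad|\ell''|\lesssim1/r,
$$
and $\ell\approx3R-r$ for $r\ge2R$. Let $\tau(r)=\int_{r_0}^rv^{-1}$, with inverse function $r(t)$. Fix $F\in C_0^\infty((0,1))$ with $\norm F=1$, and set
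$$
w_0=\ell^{-1/2}F\Big(\frac{\tau(r)-t}{\tau_0}\Big)G,\qquad G=(\omega/\pi)^{\frac{d-1}4}e^{-(\omega+i\alpha)|x'|^2/2}.
$$
The definitions of $\alpha$ and $\Omega$ say exactly that $(vD_1+\mathcal N)G=0$. Hence
$$
(i\partial_t-D_v-\mathcal N)w_0=0,\qquad\norm{w_0(t)}=1.
$$
Since $|\ell'|\lesssim1$, the support of $w_0(t)$ lies in $|r-r(t)|\lesssim\ell_t:=\ell(r(t))$, and $\ell\approx\ell_t$ there. Also $\norm{\partial_r^nG}_{L^2_{x'}}\lesssim r^{-n}$, so $\norm{\partial_r^nw_0}\lesssim\ell_t^{-n}$ for $n\le2$.

We stop at the time $t_*=\tau(3R-\ell_*)$, where $\ell_*=\omega_R^{-1/2}\log R$ in the magnetic case and $\ell_*=1$ in the electric case. Then
$$
\tau_0\le t_*\lesssim1/\log r_0+\tau_0\log(R/\ell_*)\lesssim1/\log r_0.
$$
For $0\le t\le t_*$ we have $\ell_t\gtrsim\ell_*$, and $|\mathsf s|\lesssim\ell_t$ on $\supp w_0(t)$. So $\norm{D_{\mathsf s}^2w_0}\lesssim1$ in both cases.

\textbf{The error.} In the electric case $\U=1$. In the magnetic case, take the Fourier transform in $x_2$ and put $b=\xi_2/\omega_R$. Then $\U^*D_{\mathsf s}\U=D_{\mathsf s_b}$, where $\mathsf s_b\partial_r$ is the transport of $\mathsf s\partial_r$ by the time-$b$ flow of $\mathsf c\partial_r$. The difference $\mathsf s_b-\mathsf s$ is supported in $[2R,4R]$, and scaling gives
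$$
|\partial_r^n(\mathsf s_b-\mathsf s)|\lesssim|b|R^{-1-n}e^{C|b|/R},\qquad n\le2.
$$
On this slab, the transform of $G$ is a Gaussian of width $\omega_R^{-1/2}$ in $b$. Therefore
$$
\norm{(\U^*D_{\mathsf s}^n\U-D_{\mathsf s}^n)w_0}\lesssim(R\omega_R^{1/2}\ell_t)^{-1},\qquad n=1,2.
$$
On the slab we also have $v=R\mathsf s/\tau_0$. It follows that
$$
\int_0^{t_*}\norm{(\U^*D_v\U-D_v)w_0}dt\lesssim\omega_R^{-1/2}\int_{r_0}^{3R-\ell_*}\frac{dr}{\ell^2}\lesssim\frac{\omega_R^{-1/2}}{\ell_*}=\frac1{\log R}.
$$
By \eqref{conj}, in both cases $w=e^{i\Theta}\U w_0$ satisfies
$$
\int_0^{t_*}\norm{(i\partial_t-H_*)w}dt\lesssim1/\log r_0.
$$

The function $w$ is smooth and supported in $r_0\le r\le4R$. From \eqref{Ux} and $\ell_t^{-1}\lesssim\omega_R^{1/2}$ we get $\norm{|x'|w}+\norm{|x'|\nabla'w}\lesssim1$. So multiplying $w$ by $\chi(4x'/r_0)$ changes both $w$ and the error by $O(1/r_0)$ in $L^2$. Let $u_0=\chi(4x'/r_0)w(0)$. By Duhamel's formula, $e^{-itH}u_0$ equals $w(t)+o_{L^2}(1)$ on $[0,t_*]$ as $R\to\infty$, up to a scalar phase.

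Since $\ell\le r$, the function $u_0$ is supported in $r_0\le|x|\le4r_0$. Each derivative costs at most a factor $Cr_0^{m/2}$, which gives the bound on $\norm{u_0}_{\B^s}$.

\textbf{Concentration.} Let $t_*-\tau_0\le t\le t_*$, so that $\ell_t\approx\ell_*$. The time-$b$ flow of $\mathsf c\partial_r$ moves points by at most $|b|$. Together with \eqref{Ux}, this gives
$$
\norm{(r-3R)w}\lesssim\ell_*,\qquad\norm{|x'|w}\lesssim\omega_R^{-1/2}.
$$
By Chebyshev's inequality, $e^{-itH}u_0$ has $L^2$ norm at least $\frac12$ on a box of volume $C\ell_*\omega_R^{-(d-1)/2}$. H\"older's inequality gives
$$
\norm{e^{-itH}u_0}_{L^q}^p\gtrsim\big(\ell_*\omega_R^{-(d-1)/2}\big)^{-2/d}.
$$
It remains to integrate over this time interval, which lies in $[0,T]$ for large $R$.
\end{proof}

\subsection{Gluing the models}
\begin{proof}[Proof of Theorem \ref{thm:2}]
For (1), take $a=m/2-1$ and
$$
\nu=\max\{\kappa,a\},\qquad E=C(R^\nu+R^2\log^4R),\qquad r_0=cE^{1/m}.
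$$
Here $C$ is so large that $V_*+E\ge R^\kappa$, by \eqref{Vlow}, and $c$ is so small that $r_0\le R/10$. Note that $E\lesssim\jb x^m$ on $\Gamma$. For (2), take the electric case with $a=\min\{2,m/2-1\}$, $E=0$ and $r_0=\log^2R$.

Let $R_n$ increase so fast that $r_{0,n+1}\ge100R_n$. Take cut-offs $0\le\zeta_n\le1$ supported in $\Gamma_n$, equal to $1$ near the set in Proposition \ref{prop:packet}, with $\partial^\alpha\zeta_n=O(\jb x^{-|\alpha|})$. Put
$$
A=\sum_n\zeta_nA_{*,n},\qquad V=\Big(1-\sum_n\zeta_n\Big)\jb x^m+\sum_n\zeta_n(V_{*,n}+E_n).
$$
Assumption \ref{A} and the stated lower bounds hold.

In (2) we must check essential self-adjointness. Suppose that $u\in L^2$ solves $Pu=\pm iu$. Since $V\ge0$ for $8R_n\le|x|\le40R_n$, Caccioppoli's inequality bounds $\nabla u$ in $L^2(10R_n\le|x|\le20R_n)$ uniformly in $n$. The imaginary part of $\jb{Pu,\chi(x/(10R_n))^2u}$ then gives $\norm{\chi(x/(10R_n))u}^2=O(1/R_n)$. Hence $u=0$.

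Now apply Proposition \ref{prop:packet} and let $n\to\infty$. In the magnetic case of (1), \eqref{S} forces $a/p\le\nu s/2$, that is, $s\ge2a/(p\nu)=\gamma$. The electric case gives $s\ge\frac{d-1}d\gamma$. In (2), \eqref{S} would bound a positive power of $R_n$ by a power of $\log R_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}
The construction borrows two ideas from beam optics. Lenses are designed from a prescribed envelope, as in \cite{CS}. Longitudinal spreading is cancelled by sending different energies along different paths, as in a pulse compressor. The quantum step uses Gaussian packets as in \cite{Ra,CR}.

\subsection{Classical mechanics}
Write $y=(s,z)\in\R\times\R^{d-1}$, with dual variables $(\sigma,\zeta)$. Fix a smooth $W_1>0$ equal to $|s|^m$ for $|s|\ge1$, and let $W(s)=\ep^mW_1(s/\ep)$. Fix a small $s_0>0$. We consider
\begin{equation}\label{model}
\begin{gathered}
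\pp=1+(1+\phi(s)z_1)\Big\{\frac{1+Q}2(\sigma^2+|\zeta|^2)+W(s)-1\Big\},\\
Q=\frac{\frac12K(s)|z|^2+\nu(s)z_1^3}{1-|s|^m},
\end{gathered}
\end{equation}
where $K,\phi,\nu\in C_0^\infty((\ep,s_0))$ satisfy
\begin{equation}\label{adm}
s^2|K^{(j)}|+s^3|\nu^{(j)}|+s^{1-m}|\phi^{(j)}|\le C_js^{-j},\qquad j\ge0.
\end{equation}

Let $(s_E(t),\sigma_E(t))$ be the orbit of $\frac12\sigma^2+W$ with energy $E$ that starts at its right turning point, and let $\Pi(E)$ be its period. For $E=1$, and with $z=\zeta=0$, it is also an orbit $\mathcal O(t)$ of $\pp$, with period $\Pi=\Pi(1)\approx1$. Let $H_j(t,\cdot)$ be the homogeneous Taylor polynomial of degree $j$ of $\pp$ at $\mathcal O(t)$. Let $M(t)$ be the linearized flow, which is generated by $H_2$.

Put $X_1=\partial_t(s_E,\sigma_E)$ and $X_2=\partial_E(s_E,\sigma_E)$ at $E=1$. These vectors are uniformly bounded on $[0,\Pi]$. Write the $(s,\sigma)$ part of a tangent vector as $\vartheta X_1+eX_2$. Then $(\vartheta,e)$ are canonical coordinates, $H_1=e$, and the linearized equations are
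\begin{equation}\label{lin}
\dot e=0,\qquad\dot\vartheta=\phi z_1,\qquad\zeta=\dot z,\qquad\ddot z+Kz=-\phi e\,(1,0,\dots,0).
\end{equation}
Let $J(t)=M(t)X_2(0)$. For a tangent vector $X$ at $\mathcal O(0)$, put
$$
|X|_\mu^2=\mu^{-2}(\vartheta^2+|\zeta|^2)+\mu^2(e^2+|z|^2).
$$

\begin{proposition}\label{prop:design}
For every $n$ one can choose $\ep,\mu>0$ and $K,\phi,\nu$ such that \eqref{adm} and the following hold, with constants independent of $n$.\\
\emph{(a)} $M(\Pi)$ is the identity in $(\vartheta,e)$ and the rotation by $\pi/2$ in $(\mu z,\zeta/\mu)$.\\
\emph{(b)} On $n$ disjoint subintervals of $[0,\Pi]$ of length $\mu^2$, the position component of $M(t)X$ is $O(\mu|X|_\mu)$.\\
\emph{(c)} $\int_0^\Pi H_3(t,J(t))dt=0$.
\end{proposition}

\begin{proof}
We work on the part of the orbit where $s$ decreases from $s_0$ towards $0$, and we choose $\ep$ only at the end. There $\tau=\int_0^s(2-2s'^m)^{-1/2}ds'\approx s$ equals a constant minus $t$.

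The $s$-component of $\vartheta X_1+eX_2$ is $\dot s(\vartheta+eb(t))$. Here $b=-\partial_Et_E(s)|_{E=1}$, where $t_E(s)$ is the time of arrival at $s$, so $\dot b=\dot s^{-2}>0$. For the potential $|s|^m$ we have $t_E(0)=t_1(0)E^{1/m-1/2}$. Since $m>2$, $b$ increases to a limit $b_*>0$ as $s\to0$. For the same reason $\frac12\Pi'(1)\to-2b_*$ as $\ep\to0$. We take $s_0$ so small that $b>0$ for $s<s_0$.

\textbf{Lenses.} On either side of $\supp K$, solutions of $\ddot z+Kz=0$ have the form $\alpha+\beta\tau$. The map between the two pairs $(\alpha,\beta)$ is the \emph{transfer matrix}. We claim the following. Given $s_1\le s_0$ and a compact set $\mathcal K\subset SL_2(\R)$, there is $s_2>0$ such that every $\mathcal G\in\mathcal K$ is the transfer matrix of some $K\in C_0^\infty((s_2,s_1))$ satisfying \eqref{adm}, with constants independent of $s_1$ and $\mathcal K$.

First, any matrix can be realized on $1<\tau<2$. Consider the complex solution $1+i\tau$ and its prescribed image. Choose $w>0$ equal to their moduli near the respective ends, with $\int_1^2w^{-2}$ equal to the required change of argument modulo $2\pi$. Then $K=w^{-4}-w''/w$ has compact support, and $w\exp(i\int w^{-2})$ is a solution. This can be done with uniform bounds for matrices of norm at most $4$.

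Next let $\Delta_\lambda=\operatorname{diag}(\lambda^{1/2},\lambda^{-1/2})$. The function $\lambda^{-2}K(\tau/\lambda)$ realizes $\Delta_\lambda\mathcal G\Delta_\lambda^{-1}$ if $K$ realizes $\mathcal G$. Using matrices $\mathcal G_j$ at the scales $2^{-j}\lambda$, $1\le j\le N$, with $\lambda=\tau(s_1)$, we obtain
$$
\Delta_{2^{-N}\lambda}(\mathcal G_N\Delta_2)\cdots(\mathcal G_1\Delta_2)\Delta_\lambda^{-1}.
$$
For $\mathcal G\in\mathcal K$ and large $N$, the matrix $\Delta_2^N\Delta_\lambda^{-1}\mathcal G\Delta_\lambda$ has norm at most $2^N$. By the singular value decomposition it is a product of $N$ elements of $SL_2(\R)$ of norm at most $2$. This proves the claim.

\textbf{Delay cells.} For small $\lambda$, put $\chi_\lambda=\chi(s/\lambda)-\chi(2s/\lambda^3)$ for $s>0$, and
\begin{gather*}
Y_0=\frac{\lambda^{-2m}}{(s/\lambda^2)^{5m+3}+(s/\lambda^2)^{-5m-3}},\qquad Y=\chi_\lambda Y_0,\\
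K=-\chi_\lambda\frac{\ddot Y_0}{Y_0}+c_\lambda\lambda^{4m-2}\psi(s/\lambda^2),\qquad\phi=-\ddot Y-KY.
\end{gather*}
Dots denote time derivatives along the orbit. On $[\lambda^3,\lambda]$ we have $\phi=-c_\lambda\lambda^{4m-2}\psi(s/\lambda^2)Y_0$. On the rest of $\supp\chi_\lambda$ we have $Y_0\approx\lambda^{3m+3}\lesssim s^{m+1}$. So \eqref{adm} holds if $c_\lambda$ is bounded.

The first region contributes $-c_\lambda(c+o(1))$ to $\int\phi Ydt$, with $c>0$, and the second contributes $o(1)$. We choose $c_\lambda\approx1$ so that $\int\phi Ydt=-2b_*$. Then also $\int|\phi Y|dt\lesssim1$. Multiplying both $Y$ and $\phi$ by a factor in $(0,1]$, we can give $\int\phi Ydt$ any value in $[-2b_*,0)$ without changing $K$.

By \eqref{lin}, a solution that enters the cell with $e=1$ and $z=\zeta=0$ has $z=(Y,0,\dots,0)$. It leaves with $z=\zeta=0$, and with $\vartheta$ changed by $\int\phi Ydt$. For a solution with $e=0$, the net change of $\vartheta$ is $-\int(\ddot Y+KY)z_1dt=0$.

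\textbf{Proof of (b).} Let $Z_1,Z_2$ solve $\ddot Z+KZ=0$ with data $(1,0)$ and $(0,1)$ at $t=0$. For $j=1,\dots,n$, moving inward, we place a delay cell, then a lens, then an empty gap containing a time $t_j$. The lens is chosen so that $Z_1(t)=t-t_j$ in the gap. This is possible because the required transfer matrix can be chosen in a fixed compact set as $s(t_j)\to0$.

We then scale the cell so that $J$ has $\vartheta=-b(t_j)$ in the gap. The required decrement, $b(t_1)$ or $b(t_j)-b(t_{j-1})$, lies in $(0,b_*)$. In the gap, the position component of $M(t)X$ is now
$$
\Big(\dot s\,\{\vartheta+e(b(t)-b(t_j))\},\ (t-t_j)z+Z_2(t)\zeta\Big),
$$
where $(\vartheta,e,z,\zeta)$ are the coordinates of $X$. The Wronskian gives $|Z_2(t_j)|=1$. So (b) holds for small $\mu$, which we now fix.

\textbf{Proof of (a).} We add one more delay cell, with a very small $\lambda$, followed by a last lens. The lens is chosen so that the flow of $\ddot z+Kz=0$ over $[0,\Pi/2]$ is the rotation by $\pi/4$ in $(\mu z,\zeta/\mu)$. The required matrix stays in a compact set as $\ep\to0$, so we can fix a small $\ep$ below all the supports.

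We scale the last cell so that $J$ has $\vartheta=\frac12\Pi'(1)$ at time $\Pi/2$. The required decrement is $2b_*-b(t_n)+o(1)$, so the factor lies in $[\frac12,1]$. Differentiating $\sigma_E(\Pi(E)/2)=0$ shows that the momentum component of $J$ vanishes at $t=\Pi/2$, as it does at $t=0$.

Since $\pp$ is even in the momenta, the flow is reversible. Hence $J$ is $\Pi$-periodic, and the second half-period gives another rotation by $\pi/4$. The solution $X_1$ is also periodic, so (a) follows.

\textbf{Proof of (c).} The function $\nu$ does not affect $M(t)$, and it adds $\nu z_1^3$ to $H_3$. By reversibility it suffices to consider $[0,\Pi/2]$. Take first $\nu=0$.

The $(s,\sigma)$ part of $J$ is uniformly bounded. Outside the delay cells $J$ has $z=\zeta=0$, so the contribution there is $O(\int_{-1}^1|W'''|ds)=O(1)$. The first $n$ cells contribute an amount independent of the last $\lambda$. In the last cell, \eqref{adm} gives $|H_3(t,J)|\lesssim s^{-3}(1+Y_0)^3$, whose integral is $O(\lambda^{-6m-4})$. If $\lambda$ was chosen small enough, the whole integral is therefore $O(\lambda^{-6m-4})$, with a constant independent of $n$.

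The choice $\nu=\nu_0\lambda^{-6}\psi(s/\lambda^2)$ adds $\int\nu Y^3dt$, which is $\nu_0$ times a quantity comparable to $\lambda^{-6m-4}$. So a bounded $\nu_0$ gives (c).
\end{proof}

\subsection{Periodic wave packets}
\begin{lemma}\label{lem:gauss}
Let $\pp$ be as in Proposition \ref{prop:design}. Let $L$ be a self-adjoint differential operator whose semiclassical Weyl symbol is $\pp+O(h^2)$ over a fixed neighbourhood of the projection of $\mathcal O$. There are $\beta\in\R$ and $u_h\in C_0^\infty(|y|\le2)$ with $\norm{u_h}\to1$ and $\norm{hDu_h}\to0$ as $h\to0$, and with the following property. If $h$ and $h|t|$ are small enough, depending on $n$, and $t$ lies modulo $\Pi$ in one of the intervals of \emph{(b)}, then
$$
\norm{e^{-it(1+\beta h)L/h}u_h}_{L^q}^p\ge c(\mu^2h)^{-1},
$$
where $c>0$ is independent of $n$.
\end{lemma}

\begin{proof}
Write $\mathcal O(t)=(y_t,\eta_t)$, let $\dot S=\eta_t\cdot\dot y_t-1$, and put
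$$
\mathcal W_t\varphi=h^{-d/4}e^{i(S+\eta_t\cdot(y-y_t))/h}\varphi\big(h^{-1/2}(y-y_t)\big),\qquad L'=1+(1+\beta h)(L-1).
$$
We cut $\mathcal W_t\varphi$ off to a small fixed ball about $y_t$, at a cost $O(h^\infty)$. For $\varphi(t)$ bounded in the Schwartz space together with $\dot\varphi(t)$, Taylor's formula gives
\begin{equation}\label{taylor}
(ih\partial_t-L')\mathcal W_t\varphi=h\mathcal W_t\big(i\partial_t-H_2^w-h^{1/2}(H_3+\beta H_1)^w\big)\varphi+O_{L^2}(h^2).
\end{equation}
On the right, the quantization has parameter $1$.

Let $\mathcal M(t)$ be the propagator of $H_2^w$, so that $\mathcal M^*a^w\mathcal M=(a\circ M)^w$. Let $\varphi_0$ be the Gaussian with Wigner function $\pi^{-d}e^{-|X|_\mu^2}$. By (a), $\mathcal M(\Pi)=e^{i\alpha}\mathcal R$ with $\mathcal R\varphi_0=\varphi_0$ and $\mathcal R^4=1$.

Let $F(X)=\int_0^\Pi H_3(t,M(t)X)dt$, and let $\bar F=\frac14\sum_{j=0}^3F\circ M(\Pi)^j$. Since $M(t)X_1(0)=\dot{\mathcal O}(t)$, we have
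$$
\partial_\vartheta\big[H_3(t,M(t)X)\big]=(\partial_tH_2)(t,M(t)X)=\frac d{dt}H_2(t,M(t)X).
$$
So $\partial_\vartheta F=H_2(0)\circ M(\Pi)-H_2(0)$, and averaging gives $\partial_\vartheta\bar F=0$. The cubic form $\bar F$ is also even in $(z,\zeta)$, and by (c) it has no $e^3$ term. Hence $\bar F=e\,\mathsf q(z,\zeta)$, where $\mathsf q$ is a real quadratic form invariant under the rotation by $\pi/2$.

Such a form is Hermitian in $\mu z+i\zeta/\mu$. Thus $\mathsf q^w\varphi_0=c_1\varphi_0$ with $c_1$ real. Choose $\beta=-c_1/\Pi$ and set $G=(F+\beta\Pi e)^w\varphi_0$. Then $\sum_{j=0}^3\mathcal R^jG=0$. So some linear combination $G_1$ of the $\mathcal R^jG$ solves $(1-\mathcal R^{-1})G_1=iG$. Define
$$
\varphi(t)=\mathcal M(t)\Big\{\varphi_0+h^{1/2}G_1-ih^{1/2}\int_0^t\big(H_3(t')\circ M(t')+\beta e\big)^w\varphi_0\,dt'\Big\}.
$$
Then $\varphi(t+\Pi)=e^{i\alpha}\varphi(t)$, and the right side of \eqref{taylor} is $O(h^2)$ uniformly in $t\in\R$. With $u_h=\mathcal W_0\varphi(0)$, Duhamel's formula gives
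$$
\norm{e^{-itL'/h}u_h-\mathcal W_t\mathcal M(t)\varphi_0}\le C_n(h^{1/2}+h|t|).
$$
At the times in question, (b) gives $\norm{|y|\mathcal M(t)\varphi_0}\lesssim\mu$. So the solution has $L^2$ norm at least $\frac12$ on a ball of radius $C\mu h^{1/2}$, and H\"older's inequality gives the lower bound. Finally $\norm{hDu_h}\to0$ because $\eta_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
For each $n$ take the Hamiltonian of Proposition \ref{prop:design} and a large $R=R_n$. Use the coordinates $x=R(s,z_1+\ep,z_2,\dots,z_{d-1})$. Fix a small $\eta$ independent of $n$, and put
$$
\Xi_n=\chi(s/2)\,\chi\Big(\frac z{\eta(s^2+\ep^2)^{1/2}}\Big).
$$
On $\supp\Xi_n$ we have $|x|\approx R(s^2+\ep^2)^{1/2}$. If $R_n$ grows fast enough, these supports are disjoint and tend to infinity. Outside them let $g=I$ and $V=\jb x^m$. On $\supp\Xi_n$ let
\begin{align*}
g&=\big\{1-\Xi_n+\Xi_n(1+\phi z_1)(1+Q)\big\}I,\\
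V&=(1-\Xi_n)\jb x^m+\Xi_nR^m\{W+\phi z_1(W-1)\}.
\end{align*}
By \eqref{adm}, Assumption \ref{A} holds. Also $|\phi z_1|\lesssim\eta|s|^m$, so $V\approx\jb x^m$ for small $\eta$. Since $Q$ vanishes to second order at $z=0$,
$$
|g-I|+\jb x|\nabla g|\lesssim\eta+s_0^m.
$$
For small $\eta$ and $s_0$ we therefore have $H_k^2|x|^2\ge|\xi|^2$ everywhere. This gives both parts of Assumption \ref{B}.

Let $h=R^{-1-m/2}$. In the variable $y$, the operator $L=R^{-m}P$ satisfies the hypothesis of Lemma \ref{lem:gauss}, and $e^{-itP}=e^{-it'L/h}$ with $t'=R^{m/2-1}t$. For $|t|\le T$ we have $h|t'|\le TR^{-2}$. So, if $R_n$ grows fast enough, the lemma applies on the whole time interval for each fixed $T$ and all large $n$.

Let $u_{0,n}$ be the function $u_h$, written in the variable $x$ and normalized in $L^2$. The lower bound of the lemma holds on a fraction $\gtrsim n\mu^2$ of $[0,T]$. Hence
$$
\norm{e^{-itP}u_{0,n}}_{L^p_TL^q}^p\gtrsim Tn\mu^2(R^2\mu^2h)^{-1}=TnR^{m/2-1}.
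$$
On the other hand $\norm{u_{0,n}}_{\B^1}\lesssim R^{m/2}$. For $\gamma=\frac1p(1-\frac2m)$, interpolation gives $\norm{u_{0,n}}_{\B^\gamma}^p\lesssim R^{m/2-1}$. The constants do not depend on $n$, so \eqref{S} fails with the exponent $\gamma$.
\end{proof}

\end{document}
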